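# Birational automorphisms and rational points on Calabi–Yau threefolds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A variety $X$ over a number field $k$ satisfies *potential density* if $X(K)$ is Zariski dense for some finite extension $K/k$. Campana's conjectures [Cam04] predict this for every variety of Kodaira dimension zero. Among surfaces it is known in the abelian and bielliptic cases [HT00] and for Enriques surfaces [BT98]. For K3 surfaces, Bogomolov and Tschinkel [BT00] proved it under either of two hypotheses:

- the surface has a genus one fibration;
- the surface has infinitely many automorphisms.

Bogomolov, Halle, Pazuki and Tanimoto [BHPT18] took up the first hypothesis in dimension three. They proved potential density for Calabi–Yau threefolds having an abelian surface fibration with a section, together with a second fibration. Here we take up the other hypothesis, and ask whether potential density holds whenever the group $\mathrm{Bir}(X)$ of birational self-maps of $X_{\bar k}$ is infinite.

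On a K3 surface it is enough to move one rational curve by the automorphisms. On a threefold the group may preserve every fiber of a genus one fibration with no section. The orbit of a curve then stays in a surface, so one has to start from a *surface* with dense rational points. We find such surfaces on the boundary of the effective cone.

Fix an embedding $\bar k\subset\mathbb C$. Let $2a(X)$ be the dimension of the largest rational sub-Hodge structure of $H^3(X)$ contained in $H^{2,1}\oplus H^{1,2}$. Then $a(X)\le h^{2,1}(X)$, and $a(X)=0$ when $X$ is very general in moduli.

**Theorem 1.1.** *Let $X$ be a Calabi–Yau threefold over a number field with $a(X)\le1$. If the class of some effective non-big divisor has an infinite orbit under $\mathrm{Bir}(X)$, then $X$ satisfies potential density. This applies in particular if $\mathrm{Bir}(X)$ is infinite and some finite sum of effective non-big divisors is big.*

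No fibration and no section is assumed. For K3 fibrations the last hypothesis can be checked on the generic fiber, and the method also covers some threefolds whose group is finite.

**Theorem 1.2.** *Let $X$ be a Calabi–Yau threefold over a number field with $a(X)\le1$. Let $X\to\mathbb P^1$ be a K3 fibration, with generic fiber $S$ over $\bar k(t)$. Then $X$ satisfies potential density in each of the following cases.*

1. *$\mathrm{Bir}(X)$ is infinite and $\mathrm{Pic}(S)$ contains a nonzero class of square zero. Such a class exists if $\mathrm{Pic}(S)$ has rank at least $5$.*
2. *$S$ has a genus one fibration with no section, whose singular geometric fibers are irreducible and nodal.*

If $X$ has a genus one fibration over a smooth rational surface other than $\mathbb P^2$, a ruling of the base gives a K3 fibration to which this can be applied. Case (2) says that the *absence* of a section is then useful.

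The Morrison–Kawamata cone conjecture removes the hypothesis on divisors altogether.

**Theorem 1.3.** *Let $X$ be a Calabi–Yau threefold over a number field with $a(X)\le1$ which satisfies the cone conjecture for its movable cone. If $\mathrm{Bir}(X)$ is infinite, then $X$ satisfies potential density.*

On a Zariski open subset of moduli the condition on $a(X)$ is not needed. Call a family *complete* if its Kodaira–Spencer map is surjective at every point.

**Theorem 1.4.** *Let $\mathcal X\to T$ be a complete projective family of Calabi–Yau threefolds over a smooth irreducible $\overline{\mathbb Q}$-variety. Suppose that the geometric generic fiber satisfies the geometric hypotheses of Theorem 1.1, 1.2 or 1.3, with no condition on $a$. Then there is a dense Zariski open $U\subset T$ such that $\mathcal X_u$ satisfies potential density for every $u\in U(\overline{\mathbb Q})$.*

**Remark 1.5.** These results fall short of a full threefold version of the automorphism theorem of [BT00]. Theorem 1.3 is conditional, although Theorems 1.1 and 1.2 are not. Special members with $a(X)\geq2$ are left open, because their boundary divisors can be ruled over curves of genus at least two. We prove nothing for Picard number one, or for a general Weierstrass model with finite Mordell–Weil group.

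Several ingredients come from earlier work. Using the minimal model program to find multisections is the idea of [BHPT18]. That contractible ruled surfaces of positive genus disappear under deformation is due to Wilson [Wil92]. The density of Noether–Lefschetz fibers goes back to Green; see [Ogu03] for K3 surfaces. The study of torsion multisections by monodromy comes from [BT00], and double fibrations appear already in [SD68].

When a self-map has no invariant rational function, dense orbits exist over $\mathbb C$ by Amerik and Campana [AC08]. For birational maps of threefolds with first dynamical degree greater than one they exist over $\overline{\mathbb Q}$, by Matsuzawa and Xie [MX24]. We use that theorem for one case of Theorem 1.3. It says nothing when the group preserves every fiber of a fibration. For other recent work on potential density see [Suz22], [CT26] and [Gon26].

Section 2 collects general facts, and Section 3 constructs the surfaces. The four theorems are proved in Sections 4, 5, 6 and 7.

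## 2. Generalities

### 2.1. Calabi–Yau threefolds

Unless rational points are mentioned, the ground field is an algebraically closed subfield $\Bbbk\subset\mathbb C$. A *Calabi–Yau threefold* is a smooth connected projective threefold with $\omega_X\cong\mathcal O_X$ and $h^1(\mathcal O_X)=0$. Then $h^2(\mathcal O_X)=0$, the group $\mathrm{Pic}(X)$ is finitely generated, and numerical equivalence agrees with $\mathbb Q$-linear equivalence. Every curve dominated by $X$ is rational.

Divisors have rational coefficients, and $\kappa(D)$ is the Iitaka dimension. A divisor is *movable* if some multiple has a nonempty linear system without fixed components. A prime divisor $E$ is *rigid* if $\kappa(E)=0$. Genus one fibrations need not have sections.

### 2.2. Minimal models

**Proposition 2.1.** *Let $X$ be a Calabi–Yau threefold.*

1. *Every effective divisor is a sum $D=P+N$, where $P$ is movable, $\kappa(P)=\kappa(D)$, and $N$ is effective with rigid components.*
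2. *A rigid prime divisor $E$ is uniruled, and $X\setminus E$ is isomorphic in codimension one to a projective variety $\bar X$ with canonical singularities.*
3. *A movable divisor becomes semiample after finitely many flops. The resulting variety $X'$ is a Calabi–Yau threefold, and $a(X')=a(X)$.*

*Proof.* For small $\epsilon>0$ the pair $(X,\epsilon D)$ is klt. Its minimal model program ends with a variety $\bar X$ on which the transform of $D$ is semiample [KM98], [KMM94]. Let $P$ be the pullback of this transform. Then $D-P$ is effective and supported on contracted divisors, which are rigid. This gives (1).

If $D=E$ is rigid, its transform is zero. So $E$ is contracted by an extremal contraction, and no other divisor is contracted. This gives (2).

If $D$ is movable, every step is a flop. Flops of threefolds preserve smoothness and the Hodge structure on $H^3$ [Kol89]. ∎

**Lemma 2.2.** *Let $f:X\dashrightarrow\mathbb P^1$ have irreducible general fiber of Kodaira dimension at most zero. Then the class $F$ of a fiber satisfies $\kappa(F)=1$.*

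*Proof.* Resolve $f$ by $\mu:Y\to X$, and let $S\subset Y$ be a general fiber. We have $K_Y\sim\sum a_iE_i$ and $\mu^*F\sim S+\sum m_iE_i$, where the $E_i$ are the exceptional divisors and all $a_i>0$. Hence $cK_S-\mu^*F|_S$ is effective for large $c$, and $\kappa(\mu^*F|_S)\le0$. The Iitaka fibration of $F$ therefore contracts $S$ to a point. ∎

### 2.3. Birational automorphisms

Birational maps between Calabi–Yau threefolds are isomorphisms in codimension one. So $\mathrm{Bir}(X)$ acts on the lattice $N^1(X)$, preserving effectivity, Iitaka dimension and volume.

**Lemma 2.3.** *The stabilizer in $\mathrm{Bir}(X)$ of a big rational class is finite. A projective variety $\bar X$ with canonical singularities birational to $X$ has no nonzero vector field.*

*Proof.* The stabilizer of a big class $D$ acts faithfully by projective transformations on the image of the birational map given by $|mD|$, for $m$ large and divisible. The projective transformations preserving this image form a linear algebraic group. It is finite because $X$ is not uniruled. Similarly $\mathrm{Aut}^0(\bar X)$ is linear, because $h^1(\mathcal O_{\bar X})=0$, and hence trivial. ∎

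**Lemma 2.4.** *Let a group $\Gamma$ act linearly on a lattice, and let $v$ be a rational vector with infinite orbit. Then for some $g\in\Gamma$ the vectors $g^nv$ are pairwise distinct.*

*Proof.* The action on the span of the orbit has infinite image. Torsion subgroups of $\mathrm{GL}_n(\mathbb Z)$ are finite, so some $g_0$ acts there with infinite order. The span is generated by finitely many vectors $hv$, and one of them has an infinite $g_0$-orbit. Take $g=h^{-1}g_0h$. ∎

## 3. Surfaces on the boundary of the effective cone

**Definition 3.1.** An irreducible surface is *good* if it is birational to one of the following:

- $\mathbb P^2$;
- the product of $\mathbb P^1$ and an elliptic curve;
- an abelian, bielliptic or Enriques surface;
- a K3 surface with a genus one fibration.

Good surfaces over number fields satisfy potential density, by the results recalled in the introduction. Throughout this section $X$ is a Calabi–Yau threefold with $a(X)\le1$.

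### 3.1. The irregularity of a divisor

**Lemma 3.2.** *Let $E\subset X$ be a rigid prime divisor, or a component of a fiber of a K3 fibration $X\to\mathbb P^1$. Then a resolution $\tilde E$ has irregularity at most one. In particular, rigid prime divisors are good.*

*Proof.* Put $U=X\setminus E$. We first show that $F^2H^2(U,\mathbb C)=0$. This is the space of $2$-forms on $U$ with logarithmic poles at infinity [Del71].

If $E$ is rigid, the volume form turns a $2$-form on $U$ into a vector field. By Proposition 2.1(2) the vector field extends to $\bar X$, and it vanishes by Lemma 2.3.

Now let $E$ lie in a fiber of a K3 fibration. A logarithmic form $\eta$ is closed, so its restriction to a general fiber $S$ is a monodromy invariant class of type $(2,0)$. By the invariant cycle theorem [Del71] this class comes from $H^2(X)$, which has type $(1,1)$. Hence $\eta|_S=0$. Along $S$, the form $\eta$ is then a section of $\Omega^1_S\otimes N_{S/X}^\vee\cong\Omega^1_S$, so it is zero.

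Consider the exact sequence of mixed Hodge structures
$$H^2(U)\to H_3(E)(-3)\to H^3(X).$$
By strictness, the second map is injective on $F^2$. The map
$$H^1(\tilde E)(-1)=H_3(\tilde E)(-3)\to H_3(E)(-3)$$
is also injective. Indeed, its dual $H^3(E)\to H^3(\tilde E)$ is onto, because $\tilde E\to E$ is an isomorphism outside subsets of dimension at most one.

So the Gysin map embeds $H^{1,0}(\tilde E)$ in $H^3(X)$. The image of $H^1(\tilde E)$ is a sub-Hodge structure of $H^{2,1}\oplus H^{1,2}$, and therefore $q(\tilde E)\le a(X)\le1$. Finally, a uniruled surface with $q\le1$ is good. ∎

### 3.2. Fibrations over a curve

**Proposition 3.3.** *Every fibration $f:X\to\mathbb P^1$ has a fiber all of whose components are good.*

*Proof.* A general fiber is an abelian surface or a K3 surface, and only the second case needs proof. If a fiber has several components, each of them is rigid. Indeed, a rational function with poles on just one component is pulled back from $\mathbb P^1$, and so is constant. Lemma 3.2 then applies. We may therefore suppose that every fiber has the form $m_tE_t$ with $E_t$ irreducible and not good, and look for a contradiction.

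*Every fiber is a K3 surface with at most rational double points.* The surface $E_t$ is Gorenstein, with torsion dualizing sheaf. Suppose it is non-normal or has a non-canonical singularity. On the minimal resolution of its normalization, $-K$ is then $\mathbb Q$-linearly equivalent to a nonzero effective divisor. So $E_t$ is uniruled, and good by Lemma 3.2.

Thus $E_t$ has rational double points and Kodaira dimension zero. Not being good, it is a K3 surface, hence simply connected. So is the preimage of a small disc around $t$. On that preimage the pullback of a local coordinate has an $m_t$-th root. Since the fibers are connected, $m_t=1$.

*The period map is not constant.* Give $f_*\omega_{X/\mathbb P^1}=\mathcal O(2)$ the metric $\|\omega\|^2=\int_{X_t}\omega\wedge\bar\omega$. By simultaneous resolution of rational double points, this metric is continuous and positive on all of $\mathbb P^1$. Suppose the period map were locally constant. For a local generator $\omega$, the function $\log\|\omega\|$ would be harmonic away from finitely many points, hence everywhere. The bundle would then have degree zero, which is false.

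*Some fiber has a genus one fibration.* Take a disc of smooth fibers, with nonconstant period $\omega(t)\in H^2(X_0,\mathbb C)$, and let $h$ be the restriction of an ample class. The space
$$W=\{v\in h^\perp\otimes\mathbb R:\ v\cdot\omega(0)=0\}$$
is negative definite. If $W$ were orthogonal to every $\omega(t)$, these periods would lie in $\mathbb C\omega(0)+\mathbb C\overline{\omega(0)}$. That plane has only two isotropic lines, so the period would be constant. Hence there is $v_0\in W$ with $v_0\cdot\omega(t)\not\equiv0$. Scale it so that $v_0^2=-h^2$.

The rational quadratic space $h^\perp$ is indefinite of rank $21$. So the quadric $v^2=-h^2$ has rational points, and they are dense in its real points. For a rational point $v$ close to $v_0$, Hurwitz's theorem gives a zero $t$ of $v\cdot\omega(t)$. Then $h+v$ is a nonzero isotropic class in $\mathrm{NS}(X_t)_{\mathbb Q}$, so $X_t$ has a genus one fibration [Huy16, Chapter 11].

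If $t\notin\Bbbk$, the geometric generic fiber has such a fibration, and so do almost all fibers over $\Bbbk$. In either case some fiber is good, a contradiction. ∎

**Corollary 3.4.** *Every effective divisor $D$ with $\kappa(D)\le1$ is $\mathbb Q$-linearly equivalent to an effective divisor with good components.*

*Proof.* Write $D=P+N$ as in Proposition 2.1. The components of $N$ are good. If $P\not\equiv0$, then after flops $P$ is a positive multiple of the fiber class of a fibration over $\mathbb P^1$. Apply Proposition 3.3. ∎

### 3.3. Fibrations over a surface

Let $\pi:X\to B$ be a fibration onto a normal surface. Its general fiber has genus one. The canonical bundle formula [Amb05], [Kol07] gives a klt pair $(B,\Delta)$ with $K_B+\Delta\sim_{\mathbb Q}0$. Here $\Delta$ is the sum of the discriminant part and an effective divisor $\mathbb Q$-linearly equivalent to $\frac1{12}j^*(\infty)$. In particular, if $K_B\equiv0$, then $j$ is constant and $\pi$ is smooth outside finitely many points of $B$.

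**Proposition 3.5.** *Let $P$ be semiample and $Q$ movable, with linearly independent classes and $\kappa(P+Q)=2$. After flops, the Iitaka fibration of $P+Q$ is birational to a morphism $\pi:X\to B$ through which the fibration defined by $P$ factors, and for which one of the following holds:*

1. *$K_B\equiv0$;*
2. *there is an effective divisor $V$ with good components, none dominating $B$, such that the class $V-P-Q$ is effective.*

*Proof.* Run the $Q$-minimal model program over the base of the fibration defined by $P$. It consists of flops, and makes $Q$ relatively nef. By the bound on lengths of extremal rays, $Q+sP$ is then nef for large $s$. The nef and effective divisor $Q+(s+1)P$ is semiample. Let $\pi:X\to B$ be its fibration. The curves it contracts are $P$-trivial, which gives the factorization. Both $P$ and $Q$ are pulled back from $B$, so $\rho(B)\geq2$.

Suppose $K_B\not\equiv0$, so that $\Delta\neq0$. We claim that some finite sum of effective non-big divisors on $B$ is big.

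If $\Delta$ is big, then $B$ is of Fano type, and its effective cone is rational polyhedral [BCHM10]. Since $\rho(B)\geq2$, the extremal rays are not big, and the claim follows.

If $\Delta$ is not big, run the $K_B$-minimal model program. It ends with a Mori fiber space $B_0\to Z$, and the image of $\Delta$ is ample over $Z$. So a positive combination of $\Delta$, the curves contracted by $B\to B_0$, and a fiber of $B\to Z$ if $Z$ is a curve, is big. None of the summands is big, and the claim follows again.

The pullbacks of the summands have Iitaka dimension at most one. Apply Corollary 3.4 to each of them, and let $V$ be a large multiple of the sum. It has degree zero on a general fiber of $\pi$, so none of its components dominates $B$. ∎

## 4. Potential density and infinite orbits

A *rational genus one fibration* is a dominant rational map to a surface whose geometric generic fiber is birational to a genus one curve. A multisection is *non-torsion* if two of its points in the geometric generic fiber differ by a point of infinite order. We consider four configurations on a Calabi–Yau threefold $X$.

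- **(A)** A good prime divisor $E$ and an element $g\in\mathrm{Bir}(X)$ such that the classes $g^n_*E$ are pairwise distinct.
- **(B)** Two rational genus one fibrations, with rational vector fields $v_1,v_2$ tangent to their fibers, such that $v_1$, $v_2$ and $[v_1,v_2]$ are generically independent.
- **(C)** A dominant rational map $S\times C\dashrightarrow X$, where $C$ is an elliptic curve and $S$ is either an abelian surface or a K3 surface with an automorphism of infinite order.
- **(D)** A rational genus one fibration with a good non-torsion multisection.

**Lemma 4.1.** *Over a number field, each of (A), (B), (C) and (D) implies potential density.*

*Proof.* In case (A), choose $K$ over which $g$ and $E$ are defined and $E(K)$ is dense. The infinitely many surfaces $g^n(E)$ are $K$-birational to $E$, and their union is dense. Case (C) follows from [HT00] and [BT00].

For the other cases, represent a rational genus one fibration by a smooth proper morphism $\pi:X^0\to B^0$. Let $J$ be its Jacobian, and $L$ a line bundle of degree $d>0$ on the fibers. Put $\tau(x)=\mathcal O(dx)\otimes L^{-1}\in J$ and $Z_N=\tau^{-1}(J[N])$. Each $Z_N$ is a proper closed subset.

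By Merel's theorem [Mer96], the points of bounded degree over $k$ at which $\tau$ is torsion lie in a single $Z_N$. The fiber through any other $K$-point has infinitely many $K$-points. This proves the following statement.

$(*)$ *If $W\subset X^0$ is irreducible, $W(K)$ is dense in $W$, and $W$ lies in no $Z_N$, then $K$-points are dense in the irreducible variety $\pi^{-1}(\overline{\pi(W)})$.*

Case (D) follows at once.

In case (B), work on a dense open set $U$ common to the two smooth proper models, on which the three vector fields are regular and independent. Points of some bounded degree are dense in $U$, as one sees from a finite map $X\to\mathbb P^3$. So there is an algebraic point $x\in U$ at which both maps $\tau$ take values of infinite order. Choose $K$ with $x\in U(K)$.

Start from $W=\{x\}$ and apply $(*)$ to the two fibrations alternately. Every variety obtained contains $x$, so $(*)$ always applies. The process stops at an irreducible $W\subset U$ with dense $K$-points which is a union of fibers of each fibration. Then $v_1$ and $v_2$ are tangent to $W$, and so is their bracket. Hence $W=U$. ∎

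**Theorem 4.2.** *Let $X$ be a Calabi–Yau threefold over $\Bbbk$ with $a(X)\le1$. If the class of an effective non-big divisor has an infinite orbit under $\mathrm{Bir}(X)$, then $X$ carries one of the configurations (A), (B), (C).*

*Proof.* The hypotheses and the conclusion are unchanged by flops. Suppose that (A) and (B) do not occur.

By Lemma 2.4, the class of every good prime divisor has a finite orbit. Finitely many of these classes span the others, so a subgroup $\Gamma$ of finite index fixes them all. By Corollary 3.4, $\Gamma$ fixes every effective class with $\kappa\le1$.

Proposition 2.1 now gives a movable divisor $P$ with $\kappa(P)=2$ and infinite orbit. After flops, $P$ defines a genus one fibration $\pi_0:X\to B_0$. Choose $g\in\Gamma$ such that the classes $g^{n*}P$ are distinct. Then $g^*P$ is not proportional to $P$, since the only positive rational eigenvalue a lattice automorphism can have is $1$.

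*Step 1: there is a movable $Q$, independent of $P$, with $\kappa(P+Q)=2$.*

It suffices to find a movable $Q$, independent of $P$, with no component dominating $B_0$. If $\pi_0$ and $\pi_0\circ g$ have the same general fibers, take $Q=g^*P$.

Otherwise their tangent fields span a distribution of rank two. It is integrable because (B) fails. The fibers of $\pi_0\circ g$ that meet a general fiber of $\pi_0$ sweep out an algebraic surface, which lies locally in a leaf. So the general leaf is algebraic, and the leaves are the fibers of a map $X\dashrightarrow\mathbb P^1$. A general fiber carries two distinct genus one fibrations, so its Kodaira dimension is at most zero. Its class has $\kappa=1$ by Lemma 2.2, and we take this class as $Q$.

*Step 2: the base has numerically trivial canonical class.*

Apply Proposition 3.5 to obtain $\pi:X\to B$. In case (2) of that proposition, $g$ fixes the class of $V$. Both $g^{n*}P$ and $V-g^{n*}P$ are then effective for every $n$. The orbit of $P$ is thus a bounded subset of a lattice, hence finite, which is false. Therefore $K_B\equiv0$.

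*Step 3: the product case.*

The map $\pi$ is smooth with constant $j$-invariant over a smooth open subset $B^0$ with finite complement. With a relatively ample line bundle, all its fibers are isomorphic to one polarized curve $(C,L)$, whose automorphism group is finite. So there is a connected finite étale Galois cover of $B^0$, with group $G$, that trivializes both this family and the torsion line bundle $\omega_{B^0}$.

The normalization of $B$ in this cover is klt with trivial canonical sheaf. Its minimal resolution $S$ is therefore an abelian or K3 surface. Moreover $X$ is birational to $(S\times C)/G$, with $G$ acting diagonally. If $S$ is abelian, we have (C).

Suppose $S$ is a K3 surface. The group $G$ preserves $\omega_S\wedge dz$, the pullback of the volume form of $X$. So the kernel of the action on $C$ acts symplectically on $S$. Dividing by this kernel, we may assume that $G$ acts faithfully on $C$, with $S$ still a K3 surface.

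The map $f:X\dashrightarrow C/G\cong\mathbb P^1$ has general fiber birational to $S$. By Lemma 2.2 its fiber class has $\kappa=1$, so $g$ fixes that class and induces an automorphism of $\mathbb P^1$. This automorphism permutes the points around which the monodromy on $H^{2,0}$ of the fibers is nontrivial. These are exactly the branch points of $C\to C/G$, and there are at least three of them.

A power of $g$ therefore acts on the geometric generic fiber of $f$, with infinite order. Birational self-maps of a K3 surface are automorphisms, and its automorphism scheme is discrete. So $S$ has an automorphism of infinite order, and we have (C). ∎

*Proof of Theorem 1.1.* The first assertion is Theorem 4.2 combined with Lemma 4.1. For the second, suppose that $D_1+\dots+D_r$ is big and that each $D_i$ has a finite orbit. Then a subgroup of finite index fixes a big class, and $\mathrm{Bir}(X)$ is finite by Lemma 2.3. ∎

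## 5. K3 fibrations

Let $f:X\to\mathbb P^1$ be a K3 fibration, with fiber class $F$ and generic fiber $S$ over $\Bbbk(t)$. Write $\bar S$ for the geometric generic fiber.

### 5.1. Non-big curves on the generic fiber

**Lemma 5.1.** *If $\mathrm{Pic}(S)$ contains a nonzero isotropic class, then $\mathrm{Pic}(S)_{\mathbb Q}$ is spanned by classes of non-big integral curves.*

*Proof.* Let $W$ be their span. An isotropic nondegenerate quadratic space is spanned by its isotropic vectors. So it suffices to show that $W$ contains every integral class $e$ with $e^2=0$ and $e\cdot h>0$, where $h$ is ample. Such a class is effective by Riemann–Roch. We use induction on $e\cdot h$.

If $e$ is nef, it is not big, and neither are the components of a divisor representing it. So $e\in W$.

Otherwise there is an integral curve $C\subset S$ with $e\cdot C<0$. By the Hodge index theorem $C^2<0$, so $C\in W$. On $\bar S$ the curve $C$ is a sum of conjugate curves $R_1,\dots,R_r$. Since $C\cdot R_1<0$, these are smooth rational curves and $C\cdot R_1\in\{-1,-2\}$. Hence
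$$n=\frac{2\,e\cdot C}{C^2}=\frac{2\,e\cdot R_1}{C\cdot R_1}$$
is a positive integer. The reflected class $e-nC$ is integral and isotropic, of smaller positive degree. It lies in $W$ by induction, and so does $e$. ∎

*Proof of Theorem 1.2(1).* Choose non-big integral curves spanning $\mathrm{Pic}(S)_{\mathbb Q}$. Their sum is big on $S$. Their closures $D_i\subset X$ are not big, and neither is $F$, but $\sum D_i+sF$ is big for large $s$. Apply Theorem 1.1. The statement about rank at least $5$ is Meyer's theorem on indefinite quadratic forms. ∎

### 5.2. Genus one fibrations without a section

**Lemma 5.2.** *Let a complex K3 surface have a genus one fibration whose singular fibers are irreducible and nodal. Let $M$ be a reduced multisection of degree $d\geq2$, possibly reducible, whose components have geometric genus at most one. Then $M$ is non-torsion.*

*Proof.* Suppose that an integer $n$ kills all differences of points of $M$ in the generic fiber. Then $M$ is étale over the locus of smooth fibers. Monodromy permutes the $d$ points of $M$ in a smooth fiber $C$, and acts on their differences through its action on $H_1(C,\mathbb Z/n)$.

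There are $24$ singular fibers. By the theorem of Moishezon and Livné [Moi77], there are loops $\gamma_1,\dots,\gamma_{24}$, one around each singular value, that act on $H_1(C,\mathbb Z)$ alternately by
$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$
These matrices have no common nonzero fixed vector modulo $n$. So $\gamma_{2i-1}$ and $\gamma_{2i}$ have at most one common fixed point in $M\cap C$. Between them they move at least $d-1$ points.

A permutation that moves $m$ points contributes at least $m/2$ to the ramification. If $g_1,g_2,\dots$ are the genera of the components of $M$, the Hurwitz formula gives
$$\sum_j(2g_j-2)\ \geq\ -2d+12\cdot\frac{d-1}{2}\ =\ 4d-6\ >\ 0.$$
This contradicts the hypothesis on the genera. ∎

*Proof of Theorem 1.2(2).* Let $p$ be the given fibration of $S$. It defines a rational genus one fibration of $X$. We look for a good prime divisor $D\subset X$ that is a multisection, and such that the components of $D|_{\bar S}$ have genus at most one.

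By Lemma 5.1 there is a non-big integral curve $C\subset S$ of positive degree on the fibers of $p$. It satisfies $C^2\le0$.

Suppose $C^2<0$. The components of $C$ on $\bar S$ are then rational. A rational function on $X$ with poles only along the closure $D$ of $C$ is constant on $S$, hence constant. So $D$ is rigid, and good by Lemma 3.2.

Suppose $C^2=0$. Then $C$ defines a second genus one fibration $p'$ of $S$. Its base is $\mathbb P^1$, by Tsen's theorem. Let $Q$ be the pullback of an ample divisor under $(f,p'):X\dashrightarrow\mathbb P^1\times\mathbb P^1$. It is movable, and $\kappa(F+Q)=2$ because $Q|_S$ is not big.

Apply Proposition 3.5 with $P=F$. The surface $B$ maps to $\mathbb P^1$ with rational general fiber, so $K_B\not\equiv0$, and we obtain a divisor $V$. Since $V-Q$ is effective, some component $D$ of $V$ has positive degree on the fibers of $p$. This component is good, and $D|_{\bar S}$ is contained in fibers of $p'$.

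In both cases $D$ has degree at least two, since $p$ has no section. By Lemma 5.2, applied to $\bar S$, it is non-torsion. This is configuration (D), and Lemma 4.1 concludes. ∎

## 6. The cone conjecture

The conjecture of Morrison and Kawamata [Kaw97] predicts a rational polyhedral fundamental domain for the action of $\mathrm{Bir}(X)$ on the cone of effective movable classes. We use only the following consequence.

**(MK)** *There is a cone $\Pi$, spanned by finitely many effective divisors, whose translates under $\mathrm{Bir}(X)$ contain every big movable rational class.*

**Proposition 6.1.** *Suppose that $X$ satisfies (MK), that $\mathrm{Bir}(X)$ is infinite, and that every effective non-big class has a finite orbit. Then every nonzero rational pseudo-effective class on $X$ is big.*

*Proof.* Let $\mathcal N$ be the real span of the effective non-big classes. A subgroup $\Gamma$ of finite index acts trivially on $\mathcal N$. After enlarging $\Pi$, condition (MK) holds for $\Gamma$. Let $B_1,\dots,B_r$ be the big generators of $\Pi$. By Proposition 2.1(1), every big rational class has the form
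$$\gamma(B)+v,\qquad \gamma\in\Gamma,\quad B=\sum b_iB_i,\quad b_i\geq0,\tag{6.1}$$
with $v\in\mathcal N$ effective. Note that $\mathrm{vol}(B)\geq b_i^3\,\mathrm{vol}(B_i)$ for each $i$.

We first show that $\mathcal N=0$. Otherwise let $V\neq0$ be a sum of effective non-big divisors that span $\mathcal N$. The infinite group $\Gamma$ fixes $V$, so $V$ is not big, by Lemma 2.3.

Let $A$ be an ample integral class, and let $t_0<\infty$ be the supremum of those $t$ for which $A-tV$ is big. For rational $t\in[0,t_0)$ write $A-tV=\gamma_t(B_t)+v_t$ as in (6.1). As $t\to t_0$,
$$\mathrm{vol}(B_t)\le\mathrm{vol}(A-tV)\to0,$$
and hence $B_t\to0$.

The classes $v_t+tV\in\mathcal N$ lie between $0$ and $A$, so they are bounded. There is therefore a constant $c$ such that $cV-v_t-tV$ is effective for every $t$. It follows that
$$\mathrm{vol}(A)\le\mathrm{vol}(\gamma_t(B_t)+cV)=\mathrm{vol}(B_t+cV)\longrightarrow\mathrm{vol}(cV)=0,$$
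which is absurd. So $\mathcal N=0$.

Now let $\beta\neq0$ be integral and pseudo-effective. By (6.1) we can write $A+m\beta=\gamma_m(B^{(m)})$ for each $m\geq1$. The class $\gamma_m^{-1}\beta$ is nonzero, integral and pseudo-effective, so
$$B^{(m)}\cdot A^2\geq m\,(\gamma_m^{-1}\beta)\cdot A^2\geq m.$$
Hence $\mathrm{vol}(A+m\beta)=\mathrm{vol}(B^{(m)})\geq c'm^3$ for a constant $c'>0$. Dividing by $m^3$ and letting $m\to\infty$ gives $\mathrm{vol}(\beta)>0$. ∎

*Proof of Theorem 1.3.* By Theorem 1.1 and Proposition 6.1, we may assume that every nonzero rational pseudo-effective class is big. The action on $N^1(X)$ has finite kernel by Lemma 2.3. So some $g\in\mathrm{Bir}(X)$ acts with infinite order. By Lemma 2.3 again, no positive power of $g$ fixes a nonzero rational pseudo-effective class.

In particular $g$ has no nonconstant invariant rational function, since the polar divisor of such a function would be fixed.

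The first dynamical degree $\lambda_1(g)$ is the spectral radius of $g^*$ on $N^1(X)$. If it were $1$, Kronecker's theorem would make a power $h$ of $g$ act unipotently. For $A$ ample, the leading coefficient of the polynomial $n\mapsto h^{n*}A$ would be a nonzero rational pseudo-effective class fixed by $h$. So $\lambda_1(g)>1$.

Matsuzawa and Xie [MX24] prove the following: a birational self-map of a projective threefold over $\overline{\mathbb Q}$, with $\lambda_1>1$ and no nonconstant invariant rational function, has an algebraic point whose orbit is well defined and Zariski dense. Such an orbit is defined over a single number field. ∎

## 7. Complete families

The following lemma is classical.

**Lemma 7.1.** *A very general member of a complete family has $a=0$.*

*Proof.* At a very general point, a rational sub-Hodge structure $W\subset H^{2,1}\oplus H^{1,2}$ extends locally to a flat family of sub-Hodge structures of the same type. It is orthogonal to the holomorphic volume form $\Omega$, hence to the derivatives of $\Omega$. Since the Kodaira–Spencer map is onto, $\Omega$ and its first derivatives span $F^2H^3$. So $W\subset(F^2)^\perp=F^2$. As $W$ is real, it is zero. ∎

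*Proof of Theorem 1.4.* Embed an algebraic closure $\Bbbk$ of the function field of $T$ in $\mathbb C$ by means of a very general point. The geometric generic fiber $X$ then has $a(X)=0$. The geometric arguments of Sections 4, 5 and 6 apply over $\Bbbk$. They give one of the configurations (A)–(D), or else the map $g$ in the proof of Theorem 1.3. After replacing $T$ by a finite cover of a dense open subset, these data spread out over $T$.

We shrink $T$ further so that good surfaces stay good, dominant maps stay dominant, and the vector fields in (B) stay generically independent. We may also assume that the classes of the divisors, and of the graphs of the self-maps, are locally constant. Then the actions on $H^2$ do not change. So (A), (B) and (C) persist on every fiber. Configuration (D) persists because the hypotheses of Lemma 5.2 hold on a dense open subset of $T$. In these cases Lemma 4.1 concludes.

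In the remaining case $\lambda_1(g_u)=\lambda_1(g)>1$ for every $u$. Suppose that $g_u$ had a nonconstant invariant function. Its polar divisor would give a nonzero movable class $\beta$ fixed by $g_u$. After flops of $\mathcal X_u$, this class is a limit of ample classes. Flops extend to nearby fibers [KM92, §11], all classes in $H^2$ remain algebraic, and ampleness is open. So $\beta$ is pseudo-effective on a very general fiber. There it is big by Proposition 6.1 and fixed by $g$, contradicting Lemma 2.3. Hence [MX24] applies to $g_u$. ∎
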